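\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CH}{\mathcal{C}^H}
\newcommand{\lo}{^{\mathrm{lo}}}
\newcommand{\hi}{^{\mathrm{hi}}}
\newcommand{\ind}{\mathbf{1}_D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Two Images Determine the Object and Almost Every Wavefront in Phase Diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In phase diversity, an unknown incoherent object is imaged twice through the same unknown aberration, and a known defocus is added to the second image. The method has been used for over four decades to estimate the object and the wavefront together, but to our knowledge the solution has never been proved unique. We prove that it is unique, up to the unavoidable ambiguities, for almost every wavefront on a circular pupil. Here ``almost every'' refers to any Gaussian phase screen with a power-law spectrum and smoothness exponent above $1/2$, which includes the Kolmogorov and von K\'arm\'an models of turbulence. The result is global and holds for every nonzero defocus. It requires no finite parametrization of the wavefront and no support or positivity constraint on the object. Exceptional wavefronts do exist. We also show that if the defocus is replaced by a single random phase plate, then every smooth non-vanishing pupil function is determined, including its amplitude, as long as the spectrum of the first image has no holes. Both proofs use the wave diffracted by the rim of the pupil as a reference.
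\end{abstract}

\section{Introduction}

Phase diversity is a technique for measuring the aberrations of an optical system from its own images. It was introduced by Gonsalves and Chidlaw~\cite{GC,Gon} and is now a standard tool in solar astronomy~\cite{LS}, telescope calibration and adaptive optics~\cite{PSF,MBI}. Its appeal is that it needs no point source: the scene being observed is estimated along with the aberration.

We study the classical model. Let $D\subset\R^2$ be the open unit disc. A \emph{pupil function} $U\colon\overline D\to\mathbb{C}$ has the point spread function $h_U=|\widehat{U\ind}|^2$. The \emph{object} $o$ is a finite measure on $\R^2$, and the data are the two images
\begin{equation}\label{eq:model}
I_1=o*h_{U},\qquad I_2=o*h_{Ue^{i\theta}},
\end{equation}
where the real function $\theta$ is known. In the usual setting, $U=e^{i\varphi}$ for an unknown real \emph{wavefront} $\varphi$, and $\theta$ is a defocus:
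\begin{equation}\label{eq:defocus}
\theta(x)=\delta(|x|^2-1),\qquad \delta\neq0 .
\end{equation}

Some information is always lost. The images depend on the spectrum $\tilde o(s)=\int e^{i\zeta\cdot s}\,do(\zeta)$ only in the passband $B=\{|s|<2\}$, and a tilt of the wavefront can be offset by a translation of the object. We therefore call $(o,U)$ and $(o',U')$ \emph{equivalent} if, for some $c\neq0$ and $a\in\R^2$,
\[
U'(x)=c\,e^{ia\cdot x}U(x)\ \text{ on } D,\qquad \tilde o'(s)=|c|^{-2}e^{-ia\cdot s}\tilde o(s)\ \text{ on }B .
\]
An object is \emph{admissible} if $\tilde o\ne0$ almost everywhere in $B$. Every nonzero compactly supported object is admissible.

One image is not enough, because $(o*h_{U'})*h_U=(o*h_U)*h_{U'}$. The basic question about phase diversity is whether two images determine $(o,U)$ up to equivalence. Our answer is the following.

\medskip
\textbf{Main Result (informal)}: \emph{Fix any nonzero defocus. For almost every wavefront, in particular almost every atmospheric one, and for every admissible object, the two images determine both the wavefront and the object. This fails for an explicit family of wavefronts. When $\theta$ is random, the two images determine every smooth non-vanishing pupil function, provided that the spectrum of $I_1$ vanishes on no open subset of $B$.}
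\medskip

The proof examines the tails of the point spread function. There, light diffracted by the rim of the pupil interferes with light scattered by the fine structure of the wavefront. The interference term is linear in the fine structure, and each small patch of the wavefront is seen twice, against two opposite points of the rim. A competing solution must account for both views with the same patch. This forces a functional equation whose only solutions are tilts.

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:defocus} treats defocus and gives the exceptional family. Section~\ref{sec:mask} treats random phase plates, and Section~\ref{sec:discussion} lists what remains open. The analytic estimates are proved in the Appendix.

We use the Fourier transform $\hat f(\zeta)=\int f(x)e^{-i\zeta\cdot x}dx$. The \emph{twin} of a pupil function is $U^*(x)=\overline{U(-x)}$. For a wavefront we put $\varphi^\dagger(x)=-\varphi(-x)$, so that $(e^{i\varphi})^*=e^{i\varphi^\dagger}$. The class $\CH$ consists of the functions that lie in the H\"older space $C^\gamma(\overline D)$ for every $\gamma<H$. We always assume $H>1/2$. The symbol $\lesssim$ denotes inequality up to a constant factor.

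\section{Related work}\label{sec:related}

\subsection{Known object}

If the object is a point source, then~\eqref{eq:model} is a phase retrieval problem; see the survey~\cite{LBL}. Uniqueness has been studied for pupil functions~\cite{FB}, for discrete signals~\cite{Hayes} and for intensities measured in several planes~\cite{Jam}. Fannjiang~\cite{Fan} showed that random masks remove the ambiguities of the discrete problem, and our second theorem is in that spirit. More recent work treats asymmetric pupils~\cite{CAGC} and differential intensity measurements~\cite{HWRS}. All these results start from the modulus of a Fourier transform. With an unknown object, that modulus is not observed.

\subsection{Unknown object}

Gonsalves~\cite{Gon} eliminated the object from a least-squares criterion. Paxman, Schulz and Fienup~\cite{PSF} derived maximum likelihood estimators, and~\cite{MBI} surveys later ones. The analyses of identifiability that we know of are local and finite-dimensional. They compute Fisher information or numerical ranks for a discretized wavefront~\cite{FTPC,Jape}, and so cannot exclude a second, distant solution.

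Uniqueness theorems for blind deconvolution, with one channel~\cite{LB} or several~\cite{XLTK,HB}, factor polynomials or entire functions. They require blurs of bounded support. A point spread function is band-limited and never has bounded support. We do use the cross relation~\eqref{eq:cross}, which is standard both there and in phase diversity.

Several of our tools are classical. The rim term is the boundary diffraction wave~\cite{BW}, and sharp edges have served as holographic references~\cite{GSF}. We use wave packets~\cite{CF}, and Lemma~\ref{lem:chain} is a version of Bony's paralinearization~\cite{Bony}. High-frequency analysis of a single rough random field also appears in inverse scattering~\cite{LPS}.

\section{Uniqueness under defocus}\label{sec:defocus}

In this section $\theta$ is given by~\eqref{eq:defocus}. We call a wavefront $\varphi\in\CH$ \emph{identifiable} if the following holds for every admissible object $o$: whenever an object $o'$ and a wavefront $\varphi'\in\CH$ produce the same two images as $o$ and $\varphi$, the pairs $(o,e^{i\varphi})$ and $(o',e^{i\varphi'})$ are equivalent.

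An \emph{$H$-field} is a real, centered, stationary Gaussian field on $\R^2$ whose spectral density lies between two positive multiples of $(1+|\zeta|)^{-2H-2}$. By Kolmogorov's continuity criterion, its restriction to $\overline D$ is almost surely in $\CH$.

\begin{thm}\label{thm:main}
Let $H>1/2$ and $\delta\neq0$. Let $\varphi_0\in\CH$ be real and let $\Phi$ be an $H$-field. Then $\varphi_0+\Phi$ is almost surely identifiable.
\end{thm}

The variance of $\Phi$ is arbitrary, and so is its order of smoothness $H$. The von K\'arm\'an screen is an $H$-field with $H=5/6$. The Kolmogorov screen has spectral density proportional to $|\zeta|^{-11/3}$~\cite{Noll}. Up to an additive constant, it is the sum of a von K\'arm\'an screen and an independent field in $\mathcal C^{5/6}$. Conditioning on the second summand shows that the theorem covers it too.

Uniqueness implies a qualitative form of stability.

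\begin{corollary}
Let $\varphi$ be identifiable and $o$ admissible. Suppose that the objects $o_n$ are bounded in total variation, that the wavefronts $\varphi_n$ are bounded in $C^\gamma(\overline D)$ for each $\gamma<H$, and that their images converge pointwise to those of $(o,e^{i\varphi})$. Then $\varphi_n\to\varphi$ uniformly, modulo affine functions.
\end{corollary}

\begin{proof}
Every subsequence has a further subsequence along which $\varphi_n\to\varphi'\in\CH$ uniformly and $o_n\to o'$ in the weak-$*$ sense. The point spread functions converge uniformly and vanish at infinity. Hence $(o',e^{i\varphi'})$ produces the given images, and $\varphi'-\varphi$ is affine.
\end{proof}

We prove Theorem~\ref{thm:main} by isolating two properties of a wavefront, roughness and nondegeneracy. Section~\ref{sec:criterion} shows that together they imply identifiability, and Section~\ref{sec:random} shows that both hold almost surely.

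\subsection{Notation and definitions}

The \emph{transfer function} of $U$ is the continuous function
\[
A_U(s)=\int_{D\cap(D-s)}U(x+s)\overline{U(x)}\,dx .
\]
It vanishes outside $B$ and satisfies $\widehat{A_U}=h_U$. Put $A_1=A_U$ and $A_2=A_{Ue^{i\theta}}$, and use primes for a second pair $(o',U')$. The two pairs produce the same images exactly when
\begin{equation}\label{eq:same}
\tilde oA_j=\tilde o'A_j',\qquad j=1,2 .
\end{equation}
If $\tilde o\neq0$ on a dense subset of $B$, then~\eqref{eq:same} gives the cross relation
\begin{equation}\label{eq:cross}
A_1A_2'=A_2A_1' .
\end{equation}

Next we define wave packet coefficients. Fix $0<\beta<\min(1/2,H-1/2)$. Let $g$ be a real, even Schwartz function with $\|g\|_2=1$ and $\hat g$ supported in the unit disc. The parameter $\lambda$ tends to infinity through the powers of $2$, and $g_\lambda(z)=\lambda^\beta g(\lambda^\beta z)$. For $x\in\R^2$ and $k\in\R^2\setminus\{0\}$, let
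\begin{equation}\label{eq:W}
Wf(x,k)=\int f(x+z)g_\lambda(z)e^{-i\lambda k\cdot z}dz
=\frac1{(2\pi)^2}\int\hat f(\zeta)\,\hat g_\lambda(\lambda k-\zeta)e^{i\zeta\cdot x}d\zeta .
\end{equation}
The dependence on $\lambda$ is left implicit. We extend functions in $\CH$ to compactly supported functions on $\R^2$ with the same regularity~\cite[Ch.~VI]{Stein}. At a point $x\in D$, the choice of extension changes $Wf$ only by $O(\lambda^{-\infty})$, that is, by less than any power of $\lambda$.

We write $F\ll\lambda^a$ if for almost every $(x,k)$ there is $c>0$ such that $F(x,k)=O(\lambda^{a-c})$. Appendix~\ref{app:basic} shows that
\begin{equation}\label{eq:size}
Wf\ll\lambda^{-H-1+\epsilon}\qquad\text{for all }f\in\CH\text{ and }\epsilon>0 .
\end{equation}
A wavefront is rough if this rate is attained, with no cancellation between opposite points of the pupil.

\begin{defn}
For a real $\varphi\in\CH$, let $\alpha=(W\varphi,W\varphi^\dagger)^T$. We call $\varphi$ \emph{rough} if, for almost every $(y,k)\in D\times\R^2$, there are no $a\in\R^2\setminus\{0\}$ and $c>0$ such that $a^T\alpha(y,k)=O(\lambda^{-H-1-c})$.
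\end{defn}

Since $\varphi$ is real, $\alpha(y,-k)=\overline{\alpha(y,k)}$.

\subsection{Wave packet coefficients of the transfer function}

To leading order, $W$ obeys the rules of differentiation.

\begin{lem}\label{lem:chain}
Let $f=(f_1,\dots,f_n)$ have real components in $\CH$, and let $F\colon\R^n\to\mathbb C$ be smooth. Then, for $x\in D$,
\[
W[F(f)](x,k)-\sum_j\partial_jF(f(x))\,Wf_j(x,k)\ll\lambda^{-H-1}.
\]
\end{lem}
\begin{proof}See Appendix~\ref{app:basic}.\end{proof}

The next result describes the interference between a point $y$ of the pupil and a point $b$ of the rim.

\begin{proposition}\label{prop:otf}
Let $U,U'\in\CH$.
\begin{enumerate}
\item Fix a sign, and put $b=\pm k/|k|$ and $c_\pm=\sqrt{2\pi}\,e^{\mp3\pi i/4}$. For $y\in D$,
\begin{equation}\label{eq:rim}
WA_U(y-b,k)-\frac{c_\pm}{|\lambda k|^{3/2}}\Big(\overline{U(b)}\,WU(y,k)+\overline{U^*(b)}\,WU^*(y,k)\Big)\ll\lambda^{-H-5/2}.
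\end{equation}
\item For $0<|s|<2$,
\begin{equation}\label{eq:product}
W[A_UA_{U'}](s,k)-A_U(s)\,WA_{U'}(s,k)-A_{U'}(s)\,WA_U(s,k)\ll\lambda^{-H-5/2}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix~\ref{app:otf}.\end{proof}

The maps $(y,k)\mapsto(y\mp k/|k|,k)$ preserve Lebesgue measure, so the two estimates can be used together at almost every $(y,k)$.

\subsection{A deterministic criterion for uniqueness}\label{sec:criterion}

Let $\varphi$ be a continuous wavefront. For $y\in D$ and $b\in\partial D$, define
\begin{align*}
K_\pm&=A_2(y\mp b)-e^{i\theta(y)}A_1(y\mp b),\\
L_\pm&=A_2(y\mp b)-e^{-i\theta(y)}A_1(y\mp b),\\
v_\pm&=\big(K_\pm e^{i(\varphi(y)-\varphi(\pm b))},\ L_\pm e^{i(\varphi^\dagger(y)-\varphi^\dagger(\pm b))}\big),\\
\Gamma(y,b)&=K_+K_-\overline{L_+L_-}.
\end{align*}
We regard $v_\pm$ as row vectors.

\begin{defn}
The wavefront $\varphi$ is \emph{nondegenerate} if the functions
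\begin{align*}
F_1(y,b)&=\det(v_+,\overline{v_+})\det(v_+,v_-)\det(\overline{v_+},v_-),\\
F_2(y_1,b_1,y_2,b_2)&=\im\big[\Gamma(y_1,b_1)\Gamma(y_2,b_2)\overline{\Gamma(y_1,b_2)\Gamma(y_2,b_1)}\big]
\end{align*}
are nonzero almost everywhere on $D\times\partial D$ and $(D\times\partial D)^2$, respectively.
\end{defn}

Both of our uniqueness proofs end with the same functional equation.

\begin{lem}\label{lem:functional}
Let $w\colon\overline D\to\mathbb C$ be continuous and not identically zero on $\partial D$. Suppose that, for each $s$ in a dense subset of $B$, the product $w(s+b)\overline{w(b)}$ takes the same value at all $b\in\partial D$ with $s+b\in D$. Then $w(x)=c\,e^{ia\cdot x}$ for some $c\neq0$ and $a\in\R^2$.
\end{lem}
\begin{proof}See Appendix~\ref{app:functional}.\end{proof}

\begin{thm}\label{thm:criterion}
Every rough, nondegenerate wavefront in $\CH$ is identifiable.
\end{thm}

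\begin{proof}
Suppose that $(o',e^{i\varphi'})$ produces the same images as $(o,e^{i\varphi})$. Put
\[
\psi=\varphi'-\varphi,\qquad \omega(y,b)=\psi(y)+\psi(-y)-\psi(b)-\psi(-b).
\]
Let $\Omega$ be the open subset of $B$ on which $\tilde o\tilde o'\ne0$, and let $m=\tilde o/\tilde o'$. By~\eqref{eq:same}, $A_j'=mA_j$ on $\Omega$. For almost every $(y,b)$ we have $\tilde o(y\mp b)\ne0$ and $F_1\neq0$. The second condition prevents $A_1$ and $A_2$ from both vanishing at $y\mp b$, so~\eqref{eq:same} gives $y\mp b\in\Omega$. In particular, $\Omega$ is dense in $B$. Write $m_\pm=m(y\mp b)$.

\emph{Step 1: a linear relation.} Applying~\eqref{eq:product} to the cross relation~\eqref{eq:cross} gives, on $\Omega$,
\[
m\,(A_2WA_1-A_1WA_2)-(A_2WA_1'-A_1WA_2')\ll\lambda^{-H-5/2}.
\]
Let $b=k/|k|$. We evaluate this at $y\mp b$ using~\eqref{eq:rim} and Lemma~\ref{lem:chain}. The defocus is even, vanishes on $\partial D$ and has $W\theta=O(\lambda^{-\infty})$. After dividing by $ic_\pm|\lambda k|^{-3/2}$ we obtain
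\begin{equation}\label{eq:linear}
m_\pm v_\pm\alpha-v'_\pm\alpha'\ll\lambda^{-H-1},\qquad
v_\pm':=e^{i(\psi(y)-\psi(\pm b))}\,v_\pm\begin{pmatrix}1&0\\0&e^{-i\omega}\end{pmatrix},
\end{equation}
where $\alpha$ and $\alpha'$ are the coefficient vectors of $\varphi$ and $\varphi'$ at $(y,k)$.

The point $(y,-k)$ involves the same two rim points. Hence~\eqref{eq:linear} also holds with $\alpha,\alpha'$ replaced by their conjugates. Let $M$ be the real $4\times2$ matrix whose rows are the real and imaginary parts of $m_+v_+$ and $m_-v_-$, and form $M'$ from $v'_+$ and $v'_-$ in the same way. The two versions of~\eqref{eq:linear} combine to give
\[
M\alpha-M'\alpha'\ll\lambda^{-H-1}.
\]
These matrices do not depend on $\lambda$. If $n\in\R^4$ and $n^TM'=0$, then roughness forces $n^TM=0$. The range of $M$ is therefore contained in that of $M'$. Thus, for almost every $(y,b)$, there is a \emph{real} $2\times2$ matrix $N$ such that
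\begin{equation}\label{eq:N}
m_+v_+=v_+'N,\qquad m_-v_-=v_-'N .
\end{equation}

\emph{Step 2: $\omega=0$.} We have $|\det(v_+',v_-')|=|\det(v_+,v_-)|\neq0$, so~\eqref{eq:N} gives $|\det N|=|m_+m_-|\ne0$. Let $Z_\pm$ be the first entry of $v_\pm$ times the conjugate of the second. Taking the determinant of each row of~\eqref{eq:N} with its conjugate yields
\[
|m_\pm|^2\im Z_\pm=\det N\cdot\im(e^{i\omega}Z_\pm).
\]
The product of these two equations is $\im Z_+\im Z_-=\im(e^{i\omega}Z_+)\im(e^{i\omega}Z_-)$, which can be rewritten as
\begin{equation}\label{eq:alternative}
\sin\omega\cdot\im\big(e^{i\omega}Z_+Z_-\big)=0 .
\end{equation}
By continuity, this holds on all of $D\times\partial D$. From the definitions,
\[
e^{i\omega}Z_+Z_-=\Gamma(y,b)\,e^{i(p(y)-p(b))},\qquad p(x)=(2\varphi+\psi)(x)+(2\varphi+\psi)(-x).
\]
Suppose that $\sin\omega\ne0$ at some point, and hence on a product $Y\times C$ of open sets. Then $\Gamma(y,b)e^{i(p(y)-p(b))}$ is real on $Y\times C$. The exponential factors cancel in the product defining $F_2$, so $F_2=0$ on $(Y\times C)^2$. This contradicts nondegeneracy. Therefore $\omega$ is a constant multiple of $\pi$, and letting $y\to b$ shows that $\omega=0$.

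\emph{Step 3: $\psi$ is affine.} Equation~\eqref{eq:N} now reads
\[
v_\pm N=m_\pm e^{-i(\psi(y)-\psi(\pm b))}v_\pm .
\]
So $v_+$, $\overline{v_+}$ and $v_-$ are left eigenvectors of $N$. They are pairwise independent because $F_1\neq0$, and hence $N$ is a real multiple of the identity. For $w=e^{2i\psi}$ this gives
\[
w(y)\overline{w(b)}=m(y-b)\big/\,\overline{m(y-b)} .
\]
The identity holds almost everywhere, and by continuity whenever $y-b\in\Omega$. By Lemma~\ref{lem:functional}, $\psi(x)=a\cdot x+\text{const}$. Then $A_j'=e^{ia\cdot s}A_j$. Since $(A_1,A_2)\neq0$ on a dense subset of $B$, equation~\eqref{eq:same} gives $\tilde o'=e^{-ia\cdot s}\tilde o$ on $B$.
\end{proof}

\subsection{Random wavefronts satisfy the criterion}\label{sec:random}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:criterion} and the next two lemmas, in which $\varphi_0$ and $\Phi$ are as in Theorem~\ref{thm:main}.

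\begin{lem}\label{lem:rough}
Almost surely, $\varphi_0+\Phi$ is rough.
\end{lem}
\begin{proof}See Appendix~\ref{app:rough}.\end{proof}

\begin{lem}\label{lem:nondeg}
For each $\delta\ne0$, almost surely, $\varphi_0+\Phi$ is nondegenerate.
\end{lem}
\begin{proof}See Appendix~\ref{app:nondeg}.\end{proof}

\subsection{Non-uniqueness for symmetric configurations}

``Almost every'' cannot be replaced by ``every''. The reason is the familiar twin symmetry $h_{U^*}=h_U$.

\begin{proposition}\label{prop:counter}
If $q\in\CH$ is real and odd, then $\varphi=q-\theta/2$ is not identifiable.
\end{proposition}

\begin{proof}
The pupil functions $e^{i(q-\theta/2)}$ and $e^{i(q+\theta/2)}$ are twins, so both images have the same point spread function $h^{(q)}$. Choose a real odd polynomial $q'$ such that $q'-q$ is not affine, and let $\varphi'=q'-\theta/2$. Take the nonnegative objects $o=h^{(q')}$ and $o'=h^{(q)}$. All four images equal $h^{(q)}*h^{(q')}$. The object $o$ is admissible, because $\tilde o$ is nonzero near the origin and real-analytic on $0<|s|<2$ (see Appendix~\ref{app:otf}).
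\end{proof}

\section{Uniqueness under a random phase plate}\label{sec:mask}

The roughness can also be supplied by the known function $\theta$. This removes the exceptions of Proposition~\ref{prop:counterexample} and allows the amplitude in the pupil to be unknown.

\begin{thm}\label{thm:mask}
Let $H>1/2$ and let $\theta\in\CH$ be rough, as is almost surely the case for an $H$-field. Let $\gamma>H$ and let $U,U'\in C^\gamma(\overline D)$ be complex-valued, with $U$ nowhere zero. Suppose that $(o,U)$ and $(o',U')$ produce the same images~\eqref{eq:model}, and that $\tilde oA_U\neq0$ on a dense subset of $B$. Then the two pairs are equivalent.
\end{thm}

One realization of $\theta$ serves for all pupil functions and objects. The last hypothesis can be read from the data, since $\tilde oA_U$ is proportional to the spectrum of $I_1$. It holds automatically if $o$ is admissible and $U$ is real-analytic near $\overline D$. This covers every finite Zernike expansion of the wavefront.

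\begin{proof}
The cross relation~\eqref{eq:cross} holds. By~\eqref{eq:size} with $\gamma$ in place of $H$, the coefficients of $U$, $U'$ and their twins are $\ll\lambda^{-H-1}$. By~\eqref{eq:rim}, $WA_1$ and $WA_1'$ are then $\ll\lambda^{-H-5/2}$ at the points $y-b$, where $b=\pm k/|k|$. At these points~\eqref{eq:product} gives
\[
A_1'WA_2-A_1WA_2'\ll\lambda^{-H-5/2}.
\]
Let $\alpha=(W\theta,W\theta^\dagger)^T$. By~\eqref{eq:rim} and Lemma~\ref{lem:chain}, the last relation becomes $r\alpha\ll\lambda^{-H-1}$. Here $r=r(y,b)$ is a row vector independent of $\lambda$, with first entry
\[
e^{i(\theta(y)-\theta(b))}\Big[A_1'(y-b)\,U(y)\overline{U(b)}-A_1(y-b)\,U'(y)\overline{U'(b)}\Big].
\]
Replacing $k$ by $-k$ gives $r\overline\alpha\ll\lambda^{-H-1}$. Roughness therefore applies to $\re r$ and $\im r$ separately, and $r=0$ almost everywhere. With $w=U'/U$, continuity yields
\[
A_1'(y-b)=A_1(y-b)\,w(y)\overline{w(b)}\qquad\text{on }D\times\partial D .
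\]
If $w$ vanished on $\partial D$, then $A_1'$ and $I_1$ would vanish, contrary to the hypothesis. Since $A_1\neq0$ on a dense subset of $B$, Lemma~\ref{lem:functional} gives $w=ce^{ia\cdot x}$. The relation between the objects follows from~\eqref{eq:same} with $j=1$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have proved that two images, the smallest possible number, determine the object and almost every wavefront in the classical phase diversity model. Fine-scale structure, which estimators usually truncate, is what makes the proof work. It can come from the atmosphere or from a known phase plate.

Several questions remain open. Theorem~\ref{thm:main} compares $\varphi$ with wavefronts in the same class $\CH$ and says nothing about less regular competitors. With pure defocus, it does not decide whether a given polynomial wavefront is identifiable, and we do not know whether Proposition~\ref{prop:counterexample} lists all exceptions. Obstructed or segmented pupils have further edges, which add terms to~\eqref{eq:rim}. Finally, the proof uses the far tails of noiseless images. It gives neither a rate of stability nor a guarantee for any particular algorithm.

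\appendix
\numberwithin{equation}{subsection}
\numberwithin{thm}{subsection}

\subsection{Basic estimates and proof of Lemma~\ref{lem:chain}}\label{app:basic}

In all estimates, $k$ ranges over a compact subset of $\R^2\setminus\{0\}$. Plancherel's theorem and the two formulas in~\eqref{eq:W} give
\begin{gather}
\|Wf(x,\cdot)\|_{L^2(dk)}\lesssim\lambda^{-1}\|f(x+\cdot)g_\lambda\|_2,\qquad
\|Wf\|_{L^2(dx\,dk)}\lesssim\lambda^{-1}\|f\|_2,\label{eq:L2}\\
\|Wf(x,\cdot)\|_{L^1(dk)}\lesssim\lambda^{\beta-2}\|\hat f\|_1.\label{eq:L1}
\end{gather}
We pass from norms to pointwise statements as follows. Suppose that $F$ has $L^1$ or $L^2$ norm $O(\lambda^{a-c})$ on each compact set of $(x,k)$, with $c>0$. Then $\sum_\lambda\lambda^{-a+c/2}|F|$ is locally integrable, so $F\ll\lambda^a$.

Fix $\kappa$ with $1/2<\kappa<\min(H,1)$. Let $\epsilon>0$ be sufficiently small in terms of $H$, $\beta$ and $\kappa$, and put $\mu=\lambda^{1-\epsilon/(2H)}$. Split $f\in\CH$ as $f\lo+f\hi$, using a smooth, real, even Fourier cutoff at frequency $\mu$. The standard estimates for H\"older functions show that $f\lo$ is bounded in $C^\kappa$ and that
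\begin{equation}\label{eq:split}
\|f\hi\|_\infty+\|f\hi\|_2\lesssim\lambda^{-H+\epsilon},\qquad
\|\nabla^jf\lo\|_\infty\lesssim\mu^{j-\kappa}\quad(j\ge1).
\end{equation}
For large $\lambda$ we have $Wf\lo=0$. Thus~\eqref{eq:size} follows from~\eqref{eq:L2} and~\eqref{eq:split}, since $\epsilon$ can be taken arbitrarily small.

We now prove the lemma. The derivatives of order $j$ of $F(f\lo)$ are $O(\mu^j)$, so integration by parts gives $W[F(f\lo)]=O(\lambda^{-\infty})$. By Taylor's theorem,
\[
\big|F(f(x+z))-F(f\lo(x+z))-\nabla F(f(x))\cdot f\hi(x+z)\big|\lesssim\big(|z|^\kappa+\lambda^{-H+\epsilon}\big)\lambda^{-H+\epsilon}.
\]
By the first bound in~\eqref{eq:L2}, the error in the lemma has $L^2(dk)$ norm $O(\lambda^{-H-1-\beta\kappa+\epsilon})$, uniformly in $x$. This suffices when $\epsilon<\beta\kappa$.

\subsection{Proof of Proposition~\ref{prop:otf}}\label{app:otf}

Let $J=\widehat{U\lo\ind}$ and $R=\widehat{U\hi\ind}$. Then $\|J\|_2\lesssim1$, $\|R\|_2\lesssim\lambda^{-H+\epsilon}$, and
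\begin{equation}\label{eq:four}
\widehat{A_U}=|J|^2+R\overline J+\overline RJ+|R|^2 .
\end{equation}
We first compute $J$. Below, $c$ denotes a positive constant that does not depend on $\epsilon$, once $\epsilon$ is small.

\begin{lem}\label{lem:J}
If $r=|\zeta|$ is comparable to $\lambda$ and $\eta=\zeta/r$, then
\[
\overline{J(\zeta)}=r^{-3/2}\sum_\pm c_\pm\overline{U(\pm\eta)}\,e^{\pm ir}+O(\lambda^{-3/2-c}).
\]
\end{lem}

\begin{proof}
Integrate by parts repeatedly in the direction $\eta$. By~\eqref{eq:split}, each boundary term after the first is $O(\lambda^{-1}\mu^{-\kappa})$, and the interior term after $n$ steps is $O((\mu/\lambda)^n)$. Since $\kappa>1/2$,
\[
J(\zeta)=\frac ir\int_0^{2\pi}u(t)\cos t\;e^{-ir\cos t}dt+O(\lambda^{-3/2-c}),
\]
where $u(t)$ is the value of $U\lo$ on $\partial D$ at angle $t$ from $\eta$.

Write $u=u_1+u_2\cos t+u_0(t)$, with constants $u_1,u_2$ chosen so that $u_0(0)=u_0(\pi)=0$. Stationary phase for the first two terms gives the stated expression with $U\lo$ in place of $U$. The replacement is harmless by~\eqref{eq:split}.

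The last term satisfies $|u_0|\lesssim|\sin t|^\kappa$ and $|u_0'|\lesssim\mu^{1-\kappa}$. The set $|\sin t|\le\lambda^{-1/2}$ contributes $O(\lambda^{-(1+\kappa)/2})$ to the integral. On its complement, one integration by parts gives boundary terms of the same size, and an integral bounded by a multiple of
\[
\frac1\lambda\int_{|\sin t|>\lambda^{-1/2}}\Big(\frac{\mu^{1-\kappa}}{|\sin t|}+|\sin t|^{\kappa-2}\Big)dt\lesssim\lambda^{-\kappa}\log\lambda+\lambda^{-(1+\kappa)/2}.
\]
All of these are $O(\lambda^{-1/2-c})$.
\end{proof}

We also need a parametrization of $D\cap(D-s)$. Write $s=te$ with $0<t<2$ and $|e|=1$. The set consists of the points $-s/2+x_1e+x_2e^\perp$ with
\[
x_2=\tau_2\sqrt{1-t^2/4},\qquad x_1=\tau_1\Big(\sqrt{1-x_2^2}-t/2\Big),\qquad |\tau_1|,|\tau_2|<1 .
\]
This map is real-analytic in $(s,\tau_1,\tau_2)$, up to the boundary of the square. Hence the derivatives of order $j$ of $A_{U\lo}$ are $O(\mu^j)$ on compact subsets of $B\setminus\{0\}$. It also follows that $A_U$ is real-analytic on $B\setminus\{0\}$ whenever $U$ is real-analytic near $\overline D$.

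\emph{Proof of~\eqref{eq:rim}.} We treat the terms of~\eqref{eq:four} in turn. The term $|J|^2$ is the Fourier transform of $A_{U\lo}$. By the derivative bounds just obtained, it contributes $O(\lambda^{-\infty})$ at $s=y-b$.

By~\eqref{eq:L1}, the contribution of $|R|^2$ has $L^1(dk)$ norm $O(\lambda^{\beta-2-2H+2\epsilon})$. This is $\ll\lambda^{-H-5/2}$, because $\beta<H-1/2$.

For the term $R\overline J$, put $b_\pm=\pm k/|k|$. On the support of $\hat g_\lambda(\lambda k-\cdot)$ we have $\zeta/|\zeta|=b_++O(\lambda^{\beta-1})$ and $\pm|\zeta|=\zeta\cdot b_\pm+O(\lambda^{2\beta-1})$. There Lemma~\ref{lem:J} gives
\[
\overline{J(\zeta)}=|\lambda k|^{-3/2}\sum_\pm c_\pm\overline{U(b_\pm)}\,e^{i\zeta\cdot b_\pm}+O(\lambda^{-3/2-c}).
\]
Insert this in the second formula of~\eqref{eq:W}. To bound the error, apply Plancherel's theorem in $s$ for fixed $k$, and then integrate in $k$. Its $L^2(ds\,dk)$ norm is $O(\lambda^{-5/2-c}\|R\|_2)$, so it is $\ll\lambda^{-H-5/2}$. The main term is
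\[
|\lambda k|^{-3/2}\sum_\pm c_\pm\overline{U(b_\pm)}\;W[U\hi\ind](s+b_\pm,k).
\]
Let $s=y-b$, where $y\in D$ and $b$ is one of $b_\pm$. Then $s+b=y$ is inside the pupil, while $|s-b|=|y-2b|>1$. Up to $O(\lambda^{-\infty})$, the two coefficients in the sum are therefore $WU(y,k)$ and $0$. This gives the first term of~\eqref{eq:rim}.

Replacing $U$ by $U^*$ conjugates both $J$ and $R$. So $\overline RJ$ gives the second term.

\emph{Proof of~\eqref{eq:product}.} Let $\chi\in C_c^\infty(B\setminus\{0\})$ equal $1$ near the points under consideration. Up to $O(\lambda^{-\infty})$, we may replace $A_U$ and $A_{U'}$ by $f=\chi A_U$ and $f'=\chi A_{U'}$.

Convolve~\eqref{eq:four} with $\hat\chi$ and restrict to $\lambda\le|\zeta|<2\lambda$. The first term is $O(\lambda^{-\infty})$, and the last has $L^1$ norm $O(\lambda^{-2H+2\epsilon})$. By Lemma~\ref{lem:J}, the part of $R\overline J$ in $\lambda/2\le|\zeta|\le4\lambda$ has $L^2$ norm $O(\lambda^{-H-3/2+\epsilon})$. The rest has bounded $L^1$ norm and contributes $O(\lambda^{-\infty})$, by the decay of $\hat\chi$. The term $\overline RJ$ is the same.

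Now sum over dyadic annuli. For any fixed $d>0$ we obtain $f=f_0+f_1+f_2$, where $\hat f_0$ is the restriction of $\hat f$ to $|\zeta|<d\lambda$, and
\[
\|f_1\|_2\lesssim\lambda^{-H-3/2+\epsilon},\qquad
\|\hat f_1\|_1\lesssim\lambda^{-H-1/2+\epsilon},\qquad
\|\hat f_2\|_1\lesssim\lambda^{-2H+2\epsilon}.
\]
The middle bound is the Cauchy--Schwarz inequality on each annulus. Since $H>1/2$, these bounds show that $(1+|\zeta|)\hat f\in L^1$. In particular, $\|\hat f_0\|_1\lesssim1$ and $|f_0(s+z)-f(s)|\lesssim|z|+\lambda^{-1}$. Decompose $f'$ in the same way.

If $d$ is small, then $W$ annihilates $f_0$, $f_0'$ and $f_0f_0'$ for large $\lambda$. The functions $f_2$, $f_2'$, $f_1f_1'$, and every product containing $f_2$ or $f_2'$, have Fourier transforms of $L^1$ norm $O(\lambda^{-2H+2\epsilon})$. By~\eqref{eq:L1}, their coefficients are $\ll\lambda^{-H-5/2}$. What remains of the left side of~\eqref{eq:product} is $W[f_0f_1']-f(s)Wf_1'$ and the term with $f$ and $f'$ exchanged. By~\eqref{eq:L2}, the $L^2(ds\,dk)$ norm of the first is at most a multiple of
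\[
\lambda^{-1}\Big(\iint(|z|+\lambda^{-1})^2\,|f_1'(s+z)|^2g_\lambda(z)^2\,dz\,ds\Big)^{1/2}\lesssim\lambda^{-H-5/2-\beta+\epsilon}.
\]
The second obeys the same bound. Taking $\epsilon<\beta$ finishes the proof.

\subsection{Proof of Lemma~\ref{lem:functional}}\label{app:functional}

By continuity,
\begin{equation}\label{eq:fe}
w(s+b)\overline{w(b)}=w(s+b')\overline{w(b')}
\end{equation}
whenever $b,b'\in\partial D$ and $s+b,s+b'\in D$. If $b'\neq-b$, take $s=-t(b+b')$ and let $t\downarrow0$. This gives $|w(b)|=|w(b')|$, so $|w|$ is a nonzero constant on $\partial D$.

Every $z\in B$ can be written as $b-b'$. By~\eqref{eq:fe}, there is a unimodular number $\nu(z)$ such that $w(y+z)=\nu(z)w(y)$ on $D\cap(D-z)$. Hence $|w|$ is constant on $\overline D$, and $w=|w|e^{iu}$ with $u$ real and continuous. The increment $u(y+z)-u(y)$ is constant on the connected set $D\cap(D-z)$. Therefore $u(y+z)+u(y-z)=2u(y)$ whenever $y\pm z\in D$. A continuous solution of this equation is affine.

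\subsection{Proof of Lemma~\ref{lem:rough}}\label{app:rough}

Almost surely, $\int|\Phi(x)|(1+|x|)^{-3}dx<\infty$. We may therefore compute $W\Phi$ from the field on all of $\R^2$, at a cost of $O(\lambda^{-\infty})$.

Fix $y\in D\setminus\{0\}$ and $k\ne0$. Let $X_\pm=W\Phi(\pm y,k)$, and note that $W\Phi^\dagger(y,k)=-\overline{X_-}$. Consider $X=a_+X_++a_-X_-$ with $a_\pm\in\mathbb C$. For large $\lambda$, the supports of $\hat g_\lambda(\lambda k-\cdot)$ and $\hat g_\lambda(\lambda k+\cdot)$ are disjoint, so $\E X^2=0$. The lower bound on the spectral density then gives
\[
\E(\re X)^2=\tfrac12\E|X|^2\gtrsim\lambda^{-2H-2}\int|\hat g_\lambda(\lambda k-\zeta)|^2\,|a_+e^{i\zeta\cdot y}+a_-e^{-i\zeta\cdot y}|^2d\zeta
\gtrsim\lambda^{-2H-2}\big(|a_+|^2+|a_-|^2\big).
\]
The last step holds because the packets centered at $y$ and $-y$ are asymptotically orthogonal. Hence the real $2\times2$ Gaussian matrix $G=\lambda^{H+1}(\re\alpha,\im\alpha)$ has a density bounded uniformly for large $\lambda$. The function $\varphi_0$ affects only its mean.

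A matrix with norm at most $r_1$ and least singular value at most $r_2$ has $|\det|\le r_1r_2$. Integrating over one column at a time shows that such matrices fill a volume $O(r_1^3r_2)$. Thus, for each $c>0$,
\[
\mathbb P\big[\|G\|\le\lambda^{c/8},\ \sigma_{\min}(G)\le\lambda^{-c/2}\big]\lesssim\lambda^{-c/8}.
\]
This is summable over dyadic $\lambda$. Apply the Borel--Cantelli lemma and Fubini's theorem. Almost surely, for almost every $(y,k)$ and every rational $c>0$, the event occurs only finitely often. By~\eqref{eq:size}, its first condition holds for all large $\lambda$. So $\sigma_{\min}(G)>\lambda^{-c/2}$ for all large $\lambda$. Since $|a^T\alpha|\ge\lambda^{-H-1}\sigma_{\min}(G)|a|$ for real $a$, the wavefront is rough.

\subsection{Proof of Lemma~\ref{lem:nondeg}}\label{app:nondeg}

We first show that the flat wavefront $\varphi=0$ is nondegenerate. Its functions $F_1$ and $F_2$ are real-analytic on connected domains, by Appendix~\ref{app:otf}. It is enough to show that neither vanishes identically.

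Let $\Lambda_s=(D+s/2)\cap(D-s/2)$. Then $A_1(s)=|\Lambda_s|$ and $A_2(s)=\int_{\Lambda_s}\cos(2\delta s\cdot x)\,dx$. For $0<t=|s|<2$, define
\[
T(t)=\frac{A_1(s)}{A_1(s)-A_2(s)}=\Big(\frac1{|\Lambda_s|}\int_{\Lambda_s}\big(1-\cos(2\delta s\cdot x)\big)dx\Big)^{-1}>0 .
\]
As $t\to0$, $T(t)$ is of exact order $t^{-2}$. On $\Lambda_s$ we have $|s\cdot x|\le2-|s|$, so $T(\sqrt{4-t^2})\gtrsim t^{-4}$ as $t\to0$.

Fix $e\in\partial D$ and, for $b\neq\pm e$, put $T_\pm(b)=T(|e\mp b|)$. Since $|e-b|^2+|e+b|^2=4$, the two estimates show that $T_+\ne T_-$ for $b$ close to $e$, and that $T_++T_-$ is not constant.

For the flat wavefront, $L_\pm=\overline{K_\pm}$ and
\[
-K_\pm=(A_1-A_2)(y\mp b)\,\big[1+(e^{i\theta(y)}-1)\,T(|y\mp b|)\big].
\]
As $y\to e$ within $D$, the number $\theta(y)$ is nonzero and tends to $0$. Therefore
\[
\arg(-K_\pm)=\theta(y)\big(T_\pm(b)+o(1)\big).
\]
The three factors of $F_1$ are nonzero constant multiples of $\im K_+^2$, $\im(K_+\overline{K_-})$ and $\im(K_+K_-)$. If $T_+(b)\ne T_-(b)$ and $y$ is close to $e$, all three are nonzero.

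Next, $\Gamma=(K_+K_-)^2$ has argument $4\theta(y)(T_+(b)+T_-(b)+o(1))$. Choose $b_1$ and $b_2$ at which $T_++T_-$ takes different values. For $y_1$ close to $e$, the number $\Gamma(y_1,b_1)\overline{\Gamma(y_1,b_2)}$ is not real. As $y_2\to e$, the other two factors in $F_2$ tend to positive limits. So $F_2\ne0$ for $y_2$ close enough to $e$, and the flat wavefront is nondegenerate.

We now pass to the random wavefront. Fix $j\in\{1,2\}$ and a point at which $F_j\neq0$ for $\varphi=0$. Regard the value at this point as a function $F(\varphi)$ on the real space $C(\overline D)$. It is continuous, real-analytic along every line, and nonzero at $\varphi=0$. By Fubini's theorem, it remains to prove that $F(\varphi_0+\Phi)\neq0$ almost surely.

For a real measure $\nu$ on $\overline D$, let $u_\nu(x)=\E[\Phi(x)\int\Phi\,d\nu]$. The spectral density is positive, so $\int u_\nu\,d\nu=\E(\int\Phi\,d\nu)^2>0$ whenever $\nu\ne0$. By the Hahn--Banach theorem, the functions $u_\nu$ form a dense subspace of $C(\overline D)$. Choose a dense sequence $u_n=u_{\nu_n}$ with $\nu_n\neq0$.

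For every $\varphi$ there is an $n$ such that $F(\varphi+u_n)\neq0$. The zero set of $F$ is thus covered by the sets
\[
\mathcal Z_n=\{\varphi:\ F(\varphi)=0,\ F(\varphi+u_n)\ne0\}.
\]
By analyticity, $\mathcal Z_n$ meets each line parallel to $u_n$ in a countable set. Regressing $\Phi$ on $\int\Phi\,d\nu_n$ gives $\Phi=\xi u_n+\Phi_n$, where $\xi$ is a nondegenerate Gaussian variable independent of $\Phi_n$. Conditioning on $\Phi_n$ shows that $\mathbb P[\varphi_0+\Phi\in\mathcal Z_n]=0$ for every $n$, which proves the lemma.

\end{document}
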